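\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\mn{\bigskip\noindent}
\def\la{\lambda}
\def\ee{\epsilon}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}

\begin{document}
\title{Diffusion and jump models in which linkage helps selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to the Hill--Robertson principle, chance puts favourable alleles into negative association, so that linkage hinders their spread. We show that this is false in the multilocus Wright--Fisher diffusion with additive selection. Starting from linkage equilibrium, the expected disequilibrium between two favourable alleles can come arbitrarily close to its maximum $1/4$, and recombination can divide both of their fixation probabilities by an arbitrarily large factor. For two weakly selected loci in a population with large families, we find exactly when the effect changes sign.
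\end{abstract}

\section{Introduction and results}

This paper is about the following question: when there is no epistasis, does recombination between two favourable alleles always help them to spread? In an infinite population that starts in linkage equilibrium, recombination has no effect. In a finite population, chance creates associations between alleles. Hill and Robertson (1966) found that, after selection has acted on them, these associations are negative on average, and that linkage lowers fixation probabilities. This has become a standard explanation for the advantage of recombination, and it is routinely applied to genomes with many selected loci. We know of no earlier proof or counterexample at that level of generality. We give counterexamples in the classical diffusion model, and then a criterion for the sign of the effect in a family of models with jumps.

\subsection{Diffusion models}

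Finitely many loci are arranged in a row, and each carries allele $0$ or allele $1$. Let $H$ be the set of haplotypes $h=(h_i)$, and let $\Delta$ be the simplex of probability vectors $x=(x_h)_{h\in H}$. Three forces act on the frequencies.

\mn {\bf Selection}: Haplotype $h$ has fitness $w(h)=\sum_i s_ih_i$, where $s_i\geq0$. We write $\bar w=\sum_h x_hw(h)$.

\mn {\bf Recombination}: Crossovers between loci $i$ and $i+1$ occur at rate $r_i\geq0$.

\mn {\bf Mutation}: At locus $i$, allele $0$ changes to allele $1$ at rate $u_i\geq0$.

\bigskip
Together they give the vector field
$$v_h(x)=x_h(w(h)-\bar w)+\sum_i r_i\big(x^{\leq i}_h\,x^{>i}_h-x_h\big)+\sum_i u_i(2h_i-1)x_{h^i}.$$
Here $x^{\leq i}$ and $x^{>i}$ are the marginals of $x$ on the two sides of the crossover, and $h^i$ is $h$ with its $i$th coordinate set to $0$. The Wright--Fisher diffusion with population size $N$ has generator
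$$Gf=\frac1{2N}\sum_{g,h}x_g(1_{\{g=h\}}-x_h)\,\partial_g\partial_hf+v\cdot\nabla f.$$
By Theorem 8.2.8 of Ethier and Kurtz (1986), the closure of $G$ on $C^2(\Delta)$ generates a Feller semigroup on $C(\Delta)$.

The population is in {\it linkage equilibrium} if $x$ is a product measure. We focus on loci $1$ and $2$. Let $p$ and $q$ be the frequencies of allele $1$ at these loci, let $r=r_1$, and let
$$D=\sum_h x_hh_1h_2-pq$$
be the linkage disequilibrium. Always $|D|\leq\min\{p(1-p),q(1-q)\}\leq1/4$.

If $Z$ is the frequency of allele $1$ at locus $i$ and $c$ is large, then $e^{cZ}$ is a bounded submartingale with drift at least $Z(1-Z)+u_i(1-Z)$. Hence $Z$ converges almost surely to $0$ or $1$, and the limit is $1$ if $u_i>0$. The probability that the limit is $1$ is the {\it fixation probability} $\pi_i$.

For a population that starts in linkage equilibrium, the Hill--Robertson principle predicts that $ED(t)\leq0$. It also predicts that $\pi_1$ and $\pi_2$ are larger when $r>0$ than when $r=0$, and that selection at locus $2$ lowers $\pi_1$. Our main result says that all three predictions can fail by a wide margin.

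\begin{Theo}\label{diffthm}
There are diffusions started in linkage equilibrium, with $s_1=s_2=1$, $u_1=u_2=0$ and $r=0$, that have the following properties.
\begin{enumerate}
\item For any $\eta>0$, there is such a diffusion with three loci, and a time $t$, for which $ED(t)>1/4-\eta$.

\item For any $K<\infty$, there is such a diffusion with four loci for which
$$\pi_1>K\pi_1',\qquad \pi_2>K\pi_2',\qquad \pi_1>K\pi_1''.$$
Here $\pi_i'$ is the fixation probability after $r$ alone is changed to $2$, and $\pi_1''$ is the fixation probability after $s_2$ alone is changed to $0$.
\end{enumerate}
\end{Theo}

In part 2, the other two loci have positive mutation rates, so their favourable alleles fix in every case. Therefore recombination also lowers the expected final mean fitness, which is the limit to selection studied by Hill and Robertson. Theorem \ref{diffthm} is proved in Sections 3 and 4.

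\subsection{Jump models}

The examples above rely on an incomplete hitchhiking event, which turns a large part of the population into a single clone. We now build such events into a model with only the two loci $1$ and $2$ and no mutation.

Let $\Lambda$ be a nonzero finite measure on $[0,1]$. At rate $y^{-2}\Lambda(dy)$, a randomly chosen individual replaces a fraction $y$ of the population with copies of itself. Selection and recombination act as before. On polynomials, the generator is ${\cal J}+v\cdot\nabla$, where
$${\cal J}f(x)=\int_{[0,1]}y^{-2}\sum_hx_h\big[f((1-y)x+y\delta_h)-f(x)\big]\,\Lambda(dy).$$
The integrand is a polynomial in $y$, and this defines its value at $y=0$. The choice $\Lambda=\delta_0/N$ gives the two-locus diffusion. In general we have a $\Lambda$-Fleming--Viot process, as in Bertoin and Le Gall (2003), with selection and recombination. Our calculations apply to any solution of the martingale problem.

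Put $c_j=\int(1-y)^j\,\Lambda(dy)$ for $j=0,1,2$, and define
$$\Theta=2c_1-3c_2+\frac{c_2\,r}{c_0+2c_1+2r}.$$

\begin{Theo}\label{jumpthm}
Fix $\Lambda$, $r\geq0$, and an initial state in linkage equilibrium with $0<p,q<1$. Write $\pi_1(s_1,s_2)$ for the fixation probability at locus $1$. There are constants $A_1,A_2>0$ such that, as $s=s_1+s_2\to0$,
\begin{enumerate}
\item $\displaystyle\int_0^\infty ED(t)\,dt=A_1\Theta\,s_1s_2+O(s^3)$,

\item $\pi_1(s_1,s_2)-\pi_1(s_1,0)=A_2\Theta\,s_1s_2^2+O(s^4)$.
\end{enumerate}
\end{Theo}

Thus weakly selected alleles of comparable strength hinder each other if $\Theta<0$ and help each other if $\Theta>0$. For $\Lambda=\delta_0$ we have $\Theta=-1+r/(3+2r)<0$, which is the classical effect. For $\Lambda=\delta_y$ with $y<1$, the effect is reversed at $r=0$ exactly when $y>1/3$. It is reversed for all large $r$ exactly when $y>1/5$. The Beta family has two thresholds.

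\begin{Cor}\label{betacor}
Let $\Lambda$ be the Beta$(2-\alpha,\alpha)$ distribution, where $0<\alpha<2$.
\begin{enumerate}
\item If $\alpha\leq1$, then $\Theta>0$ for every $r>0$.

\item If $1<\alpha<7/5$, then $\Theta>0$ if and only if $r>3(\alpha^2-1)/(7-5\alpha)$.

\item If $\alpha\geq7/5$, then $\Theta<0$ for every $r\geq0$.
\end{enumerate}
\end{Cor}

Theorem \ref{jumpthm} and Corollary \ref{betacor} are proved in Section 2.

\subsection{Discussion}

Felsenstein (1974) named the Hill--Robertson effect and connected it with the arguments of Fisher and Muller for the advantage of sex. Barton (1995) computed fixation probabilities in the presence of linked selection. Barton and Otto (2005) derived the negative mean disequilibrium by expanding around the deterministic dynamics. Rigorous results on two competing sweeps were obtained by Cuthbertson, Etheridge and Yu (2012). In these works, linkage obstructs selection. Karlin (1973) observed that recombination can delay the fixation of a double mutant, but that concerns the time to fixation and not its probability.

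The closest earlier work on the mechanism concerns neutral loci. Maynard Smith and Haigh (1974) introduced hitchhiking, and Gillespie (2000) modelled a sweep as a jump. That approximation was justified for neutral genealogies by Durrett and Schweinsberg (2005) and by Etheridge, Pfaffelhuber and Wakolbinger (2006). Proposition \ref{sweepprop} below is a version of it. We prove it because we need selection at the hitchhiking loci and control of their fixation probabilities. Stephan, Song and Langley (2006) studied the disequilibrium that a sweep creates between two neutral loci. Eldon and Wakeley (2008) studied neutral disequilibrium under large families. For $\Lambda=\delta_0$, the neutral moment equations of Section 2 are those of Ohta and Kimura (1969).

Beta measures describe populations with heavy-tailed offspring numbers; see Schweinsberg (2003). The case $\alpha=1$ corresponds to the genealogy that Neher and Hallatschek (2013) found in rapidly adapting populations. So the reversal in Corollary \ref{betacor} occurs for measures already in use as population models.

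The reason for the reversal is simple. After an incomplete sweep, the population consists of a large clone and a small, diverse remainder. Suppose that the clone carries neither favourable allele. Then both alleles are confined to the remainder, so they are positively associated, and each pulls the other back up if they are linked.

Two questions are not settled here. Theorem \ref{diffthm} compares populations that have the same selection at the flanking loci. We do not know whether, in the additive diffusion, a fixation probability can exceed its value when {\it all} other loci are neutral. Also, Theorem \ref{jumpthm} gives the sign of the effect only for weak selection.

\section{Analysis of the jump models}

We follow the joint cumulants of the two alleles, because selection acts on them in a simple way. For real functions $a,b,c,d$ on $H$, let $C_{ab}$, $T_{abc}$ and $M_{abcd}$ be their joint central moments of orders two, three and four under $x$. The first step is to find the effect of the jumps on these moments.

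\begin{Lemma}\label{momlem}
We have
\begin{align*}
{\cal J}C_{ab}&=-c_0C_{ab},\\
{\cal J}T_{abc}&=-(c_0+2c_1)T_{abc},\\
{\cal J}M_{abcd}&=-(c_0+3c_2)M_{abcd}+2c_1(C_{ab}C_{cd}+C_{ac}C_{bd}+C_{ad}C_{bc}),\\
{\cal J}(C_{ab}C_{cd})&=-(c_0+2c_1)C_{ab}C_{cd}+c_2M_{abcd}.
\end{align*}
\end{Lemma}

\begin{proof}
Consider a jump of size $y$. Let $Z_a$ be the value of $a$ at the chosen haplotype minus the mean of $a$ before the jump. The new covariance is $(1-y)(C_{ab}+yZ_aZ_b)$, whose expectation is $(1-y^2)C_{ab}$. The product of two new covariances has expectation
$$(1-y)^2\big[(1+2y)C_{ab}C_{cd}+y^2M_{abcd}\big].$$
Subtracting the old values, dividing by $y^2$ and integrating gives the first and last formulas.

By polarization, it suffices to prove the other two when all the functions equal $a$. Let $m_k$ be the $k$th central moment of $a$, and let $Z'$ be an independent copy of $Z=Z_a$. After the jump, $m_k$ has expectation
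$$(1-y)E(Z'-yZ)^k+y(1-y)^kEZ^k.$$
For $k=3$ this is $m_3-y^2[1+2(1-y)]m_3$. For $k=4$ it is $m_4-y^2[1+3(1-y)^2]m_4+6y^2(1-y)m_2^2$. The formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jumpthm}]
Let $V=p(1-p)$ and $W=q(1-q)$. Together with $D$, these are the second cumulants of $(h_1,h_2)$. The third and fourth cumulants that we need are
\begin{gather*}
T_0=(1-2p)V,\qquad T_1=(1-2p)D,\qquad T_2=(1-2q)D,\\
K_0=(1-6V)V,\qquad K_1=(1-6V)D,\qquad K_3=(1-6W)D,\\
K_2=(1-2p)(1-2q)D-2D^2.
\end{gather*}
The subscript is the number of arguments equal to $h_2$. Let $M\geq0$ be the mean of $(h_1-p)^2(h_2-q)^2$ under $x$, so that
\begin{equation}\label{Msum}
M=K_2+VW+2D^2.
\end{equation}

Write the generator as $G_0+s_1B_1+s_2B_2$. In the coordinates $(p,q,D)$ we have $G_0={\cal J}-rD\,\partial_D$. The operator $B_i$ is the derivative under exponential tilting by $h_i$. It therefore sends a joint cumulant to the cumulant with one more argument $h_i$.

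Let ${\cal P}$ be the set of polynomials, without constant term, in the central moments of $(h_1,h_2)$ of order at least two. Each $B_i$ maps ${\cal P}$ into itself, and each element of ${\cal P}$ is bounded in absolute value by a multiple of $V+W$. The drift of $V$ is
$$-c_0V+(1-2p)(s_1V+s_2D)\leq-(c_0-s)V,$$
and the same bound holds for $W$. So for $s\leq c_0/2$ and $f\in{\cal P}$, the quantity
$$I(f)=E\int_0^\infty f(x(t))\,dt$$
is bounded uniformly in $s_1$ and $s_2$. Moreover $p(t)$ converges almost surely to $0$ or $1$, and
\begin{equation}\label{piI}
\pi_1=p(0)+s_1I(V)+s_2I(D).
\end{equation}
For each $f\in{\cal P}$ used below, Dynkin's formula gives
\begin{equation}\label{dyn}
-I(G_0f)=f(x(0))+s_1I(B_1f)+s_2I(B_2f)=f(x(0))+O(s).
\end{equation}

We start with the terms of order four. By Lemma \ref{momlem} and (\ref{Msum}),
\begin{align*}
G_0(VW)&=-(c_0+2c_1)VW+c_2M,\\
G_0(D^2)&=-(c_0+2c_1+2r)D^2+c_2M,\\
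G_0K_2&=-(c_0+4c_1+r)K_2+2(2c_1-3c_2)M+2rD^2.
\end{align*}
Since $D(0)=0$, equation (\ref{dyn}) yields
\begin{align*}
(c_0+2c_1)I(VW)&=V(0)W(0)+c_2I(M)+O(s),\\
(c_0+2c_1+2r)I(D^2)&=c_2I(M)+O(s),\\
(c_0+4c_1+r)I(K_2)&=2\Theta I(M)+O(s),
\end{align*}
where the second line was used to obtain the third. Substituting into (\ref{Msum}) gives $A\,I(M)=V(0)W(0)+O(s)$, with a constant $A$ that depends only on $\Lambda$ and $r$. When $s=0$ the error term vanishes and $0\leq I(M)<\infty$, so $A>0$. Hence
\begin{equation}\label{kdef}
I(K_2)=k+O(s),\qquad\mbox{where}\quad k=\frac{2\Theta\,V(0)W(0)}{A(c_0+4c_1+r)}.
\end{equation}

Next let $M_1=K_1+3VD=(1-3V)D$. Lemma \ref{momlem} gives
$$G_0M_1=-(c_0+3c_2+r)M_1+6c_1VD,\qquad G_0(VD)=-(c_0+2c_1+r)VD+c_2M_1.$$
The determinant of this system is at least $c_0^2$, and both functions vanish at time $0$. Therefore $I(K_1)=O(s)$. By symmetry, $I(K_3)=O(s)$. The pair $(K_0+3V^2,V^2)$ satisfies the same system with $r$ replaced by $0$. So $I(K_0)$ equals a constant plus $O(s)$.

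For the cumulants of orders two and three, (\ref{dyn}) reads
\begin{align*}
(c_0+2c_1)I(T_0)&=T_0(x(0))+s_1I(K_0)+s_2I(K_1),\\
(c_0+2c_1+r)I(T_1)&=s_1I(K_1)+s_2I(K_2)=ks_2+O(s^2),\\
(c_0+2c_1+r)I(T_2)&=s_1I(K_2)+s_2I(K_3)=ks_1+O(s^2),\\
c_0I(V)&=V(0)+s_1I(T_0)+s_2I(T_1),\\
(c_0+r)I(D)&=s_1I(T_1)+s_2I(T_2).
\end{align*}
It follows that
$$I(D)=\frac{2k\,s_1s_2}{(c_0+r)(c_0+2c_1+r)}+O(s^3).$$
By (\ref{kdef}), this is part 1. The first of the five equations shows that replacing $s_2$ by $0$ changes $I(T_0)$ by $O(s^2)$. Thus (\ref{piI}) gives
$$\pi_1(s_1,s_2)-\pi_1(s_1,0)=\frac{k\,s_1s_2^2}{c_0+2c_1+r}\bigg(\frac1{c_0}+\frac2{c_0+r}\bigg)+O(s^4),$$
which is part 2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{betacor}]
Here $c_0=1$, $c_1=\alpha/2$ and $c_2=\alpha(\alpha+1)/6$. Hence
$$\Theta=\frac{\alpha\,[(7-5\alpha)r-3(\alpha^2-1)]}{6(1+\alpha+2r)},$$
and the three statements follow.
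\end{proof}

\section{Analysis of the diffusion models}

We build the examples by adding strongly selected loci, one at a time. Fix a diffusion as in Section 1.1, with any number of loci, and fix its initial state $x(0)$. Call it the {\it base model}. Let $G$ be its generator, and let $U_\la=(\la-G)^{-1}$ be its resolvent on $C(\Delta)$.

Fix $\kappa>0$ and $\gamma\geq0$. For large $S$, add one locus at either end of the row. Give it selection coefficient $S$ and initial frequency $0$. Let its mutation rate $u$, and the crossover rate $R$ between it and its neighbour, be
$$u=\frac{\kappa}{2NS},\qquad R=\frac{\gamma S}{\log S}.$$
Let $x(t)$ denote the haplotype frequencies at the old loci in this enlarged model. Put $y=e^{-\gamma}$ and
$$Jf(x)=\sum_hx_hf((1-y)x+y\delta_h).$$
The next result says that the new locus acts like a single jump of size $y$, occurring at an exponential time with rate $\kappa$.

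\begin{Prop}\label{sweepprop}
The following hold as $S\to\infty$.
\begin{enumerate}
\item For all $\la>0$ and $f\in C(\Delta)$,
$$E\int_0^\infty e^{-\la t}f(x(t))\,dt\to U_{\la+\kappa}\big(f+\kappa JU_\la f\big)(x(0)).$$

\item Suppose that $\gamma=0$ and that $i$ is an old locus with $u_i=0$. Let $p_i(x)=\sum_hx_hh_i$. Then $\pi_i\to\kappa U_\kappa p_i(x(0))$.
\end{enumerate}
\end{Prop}

We postpone the proof to Section 4 and first deduce Theorem \ref{diffthm}. Locus $0$ will produce an incomplete sweep almost at once. Locus $3$ will later produce a complete sweep, which fixes the haplotype of a random individual. The population size is taken so large that the motion between the two sweeps is nearly deterministic.

\begin{proof}[Proof of part 1 of Theorem \ref{diffthm}]
Fix a small $\ee>0$. Take as base model the diffusion on loci $1$ and $2$ without mutation, started in linkage equilibrium with $p=q=\ee$. For now, $s_1$, $s_2$ and $r$ are arbitrary. Add locus $0$ on the left, with $\gamma$ chosen so that $y=1-\ee$. The enlarged model also starts in linkage equilibrium.

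Let $z^h(t)$ be the solution of $z'=v(z)$ with $z^h(0)=\ee x(0)+(1-\ee)\delta_h$. As $\kappa\to\infty$, the limit in part 1 of Proposition \ref{sweepprop} tends to $JU_\la f(x(0))$, by strong continuity of the semigroup. As $N\to\infty$, the base model converges to the flow of $v$. Indeed, $v$ is Lipschitz and the martingale parts have quadratic variation at most $t/N$. Therefore
\begin{equation}\label{triple}
\lim_{N\to\infty}\lim_{\kappa\to\infty}\lim_{S\to\infty}E\int_0^\infty e^{-\la t}f(x(t))\,dt=\sum_hx_h(0)\int_0^\infty e^{-\la t}f(z^h(t))\,dt.
\end{equation}
A single choice of $(N,\kappa,S)$ makes this approximation as accurate as we like for any finite collection of $\la$, $f$ and $(s_1,s_2,r)$.

The term $h=00$ has weight $(1-\ee)^2\geq1-2\ee$. The solution $z=z^{00}$ starts from
$$z_{11}(0)=\ee^3,\qquad z_{10}(0)=z_{01}(0)=\ee^2(1-\ee),\qquad z_{00}(0)=1-2\ee^2+\ee^3.$$
Now let $s_1=s_2=1$ and $r=0$. Then $z_g(t)$ is proportional to $z_g(0)e^{w(g)t}$. At time $t_\ee=\frac32\log(1/\ee)$, these weights are $1$ for $g=11$, at most $\ee^{1/2}$ for $g=10$ and $g=01$, and $1-O(\ee^2)$ for $g=00$. Hence
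\begin{equation}\label{half}
z(t_\ee)\to\tfrac12\delta_{00}+\tfrac12\delta_{11}\qquad\mbox{as }\ee\to0.
\end{equation}
In the limiting state, $D=1/4$. So for small $\ee$, the bounded continuous function $d(t)=\sum_hx_h(0)D(z^h(t))$ satisfies $d(t_\ee)>1/4-\eta$.

For positive integers $m$ and $n$, consider the probability density on $[0,\infty)$ proportional to $e^{-mt}(1-e^{-t})^n$. We can choose $m$ and $n$ so that it is concentrated closely enough around $t_\ee$ for the average of $d$ to exceed $1/4-\eta$. This density is a finite linear combination of decaying exponentials. By (\ref{triple}), for suitable $(N,\kappa,S)$ the average of $ED(t)$ against it also exceeds $1/4-\eta$. Thus $ED(t)>1/4-\eta$ for some $t$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{diffthm}]
Keep the same notation, with $s_1=1$. For $z=z^{00}$, let
$$P=\int_0^\infty\tfrac12e^{-t/2}\,p(z(t))\,dt.$$
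We estimate $P$ in the three cases of the theorem. Along the flow,
$$p'=p(1-p)+s_2D,\qquad D'=\big[(1-2p)+s_2(1-2q)-r\big]D.$$
Initially $p=\ee^2$ and $0\leq D\leq\ee^3$.

If $s_2=1$ and $r=0$, then $p$ is nondecreasing because $D\geq0$. By (\ref{half}), for small $\ee$ we have $p\geq1/3$ from time $t_\ee$ on. Thus $P\geq\ee^{3/4}/3$.

If $s_2=1$ and $r=2$, then $D$ is nonnegative and nonincreasing. So $p'\leq p+\ee^3$, and $p\leq2\ee^2e^t$. The same bound on $p$ holds if $s_2=0$. In these two cases,
$$P\leq\int_0^\infty\tfrac12e^{-t/2}\min\{1,2\ee^2e^t\}\,dt\leq2\sqrt2\,\ee<3\ee.$$
In the cases with $s_2=1$, the same estimates hold for $q$.

The terms $h\neq00$ in (\ref{triple}) have total weight at most $2\ee$. So we can fix $(N,\kappa,S)$ such that, in the three-locus model, $E\int_0^\infty\frac12e^{-t/2}p(t)\,dt$ is larger than $\ee^{3/4}/4$ in the first case and smaller than $6\ee$ in the other two. We require the same for $q$ when $s_2=1$.

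Now use this three-locus model as the base model. Add locus $3$ on the right, with the parameters of Proposition \ref{sweepprop} equal to $\kappa=1/2$ and $\gamma=0$. By part 2 of that proposition, once the selection coefficient at locus $3$ is large enough,
$$\pi_1,\pi_2>\ee^{3/4}/4,\qquad\pi_1',\pi_2',\pi_1''<6\ee.$$
It remains to choose $\ee$ with $\ee^{-1/4}>24K$.
\end{proof}

\section{Analysis of a sweep}

This section contains the proof of Proposition \ref{sweepprop}. Let $Y_h$ be the frequency of the haplotype that agrees with $h$ at the old loci and carries the new favourable allele. Let $X=\sum_hY_h$. All implied constants may depend on the base model, on $\kappa$ and $\gamma$, and on the test functions, but not on $S$.

The definition of the model gives the following drifts:
\begin{align*}
x_h:&\quad v_h(x)+S(Y_h-Xx_h),\\
Y_h:&\quad S(1-X)Y_h+u(x_h-Y_h)+R(Xx_h-Y_h)+O(X),\\
x_h-Y_h:&\quad-(SX+u)(x_h-Y_h)+R(Y_h-Xx_h)+O(1-X),\\
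X:&\quad SX(1-X)+u(1-X)+O(X(1-X)).
\end{align*}
The $O$ terms collect the effects of selection, mutation and recombination among the old loci. The covariation rate of the frequencies of two sets of haplotypes is $1/N$ times the covariance of their indicators. Since $|Y_h-Xx_h|\leq X(1-X)$, for $f\in C^2(\Delta)$ we have
\begin{equation}\label{fdrift}
\mbox{drift of }f(x)=Gf(x)+O(SX(1-X)).
\end{equation}
For large $S$,
\begin{equation}\label{Xdrift}
\mbox{drift of }X\geq\tfrac12SX(1-X)+u(1-X).
\end{equation}

Put $L=(\log S)^{1/2}$, and divide the sweep at the times
$$\sigma=\inf\{t:X(t)=L/S\},\qquad\tau=\inf\{t:X(t)=1-1/L\}.$$
By (\ref{Xdrift}) and optional stopping, both times have finite mean, and
\begin{equation}\label{three}
E\int_0^\sigma X\,dt\leq\frac{4L}{S^2},\qquad E\int_\sigma^\tau X(1-X)\,dt\leq\frac2S,\qquad E\int_\tau^\infty X(1-X)\,dt\leq\frac2{SL}.
\end{equation}
Let $\hat h$ be the haplotype that maximizes $Y_h(\sigma)$, with ties broken in a fixed order. Our first lemma shows that the new allele becomes established on a single random haplotype, at rate $\kappa$.

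\begin{Lemma}\label{start}
As $S\to\infty$, we have $Y(\sigma)/X(\sigma)-\delta_{\hat h}\to0$ in probability. Moreover, for $\la\geq0$, $f\in C(\Delta)$ and $h\in H$,
\begin{align}
m_S(f):=E\int_0^\sigma e^{-\la t}f(x(t))\,dt&\to U_{\la+\kappa}f(x(0)),\label{occ}\\
E\big[e^{-\la\sigma}f(x(\sigma));\,\hat h=h\big]&\to\kappa U_{\la+\kappa}(x_hf)(x(0)).\label{exit}
\end{align}
\end{Lemma}

\begin{proof}
Let $\rho=(L+R+1)SX$. By (\ref{three}),
$$E\int_0^\sigma\rho\,dt\leq\frac{4L(L+R+1)}S\to0.$$
Define $\psi_h=1-e^{-2NSY_h}$, so that $\psi_h=O(SX)$. By It\^o's formula, the drift of $\psi_h$ is
$$2NSe^{-2NSY_h}\big[SY_h(Y_h-X)+u(x_h-Y_h)+R(Xx_h-Y_h)+O(X)\big].$$
Before time $\sigma$ we have $SX\leq L$, so this drift equals $\kappa x_h+O(\rho)$. The covariation rate of $\psi_h$ with any $x_g$ is $O(SX)$. For $g\neq h$, its covariation rate with $\psi_g$ is $O(S^2X^2)=O(\rho)$.

It follows that $\psi_g\psi_h$ has drift $O(\rho)$ on $[0,\sigma]$ when $g\neq h$. Hence $E\psi_g(\sigma)\psi_h(\sigma)\to0$. On the other hand, $SY_{\hat h}(\sigma)\geq L/|H|$, so $\psi_{\hat h}(\sigma)\to1$ uniformly. Therefore
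$$E\big|\psi_h(\sigma)-1_{\{\hat h=h\}}\big|\to0\qquad\mbox{for every }h.$$
In particular, $S\sum_{h\neq\hat h}Y_h(\sigma)\to0$ in probability. This proves the first claim.

Now let $f\in C^2(\Delta)$. On $[0,\sigma]$, the drift of $e^{-\la t}\psi_hf(x)$ is $e^{-\la t}\kappa x_hf(x)+O(\rho)$. Thus
\begin{equation}\label{exit2}
E\big[e^{-\la\sigma}f(x(\sigma));\,\hat h=h\big]=\kappa m_S(x_hf)+o(1).
\end{equation}
Taking $f=1$ and summing over $h$ shows that $m_S(1)$ stays bounded. So (\ref{exit2}) extends to all continuous $f$ by uniform approximation. For $f\in C^2(\Delta)$, (\ref{fdrift}) also gives
$$Ee^{-\la\sigma}f(x(\sigma))=f(x(0))+m_S(Gf-\la f)+o(1).$$
Comparing this with the sum of (\ref{exit2}) over $h$, we get
$$m_S\big((\la+\kappa-G)f\big)\to f(x(0)).$$
Because $C^2(\Delta)$ is a core for $G$, the functions $(\la+\kappa-G)f$ are dense in $C(\Delta)$. This proves (\ref{occ}). Then (\ref{exit}) follows from (\ref{exit2}).
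\end{proof}

The next lemma covers the rise of the new allele, during which recombination moves it away from the haplotype $\hat h$.

\begin{Lemma}\label{middle}
As $S\to\infty$, we have $\tau-\sigma\to0$ and $x(\tau)-[(1-y)x(\sigma)+y\delta_{\hat h}]\to0$ in probability.
\end{Lemma}

\begin{proof}
Let $\tau'$ be the first time after $\sigma$ at which $X$ equals $L/(2S)$ or $1-1/L$. By (\ref{Xdrift}), $e^{-NSX}$ is a supermartingale. Hence $P(\tau'\neq\tau)\leq e^{-NL/2}\to0$. All integrals in this proof are over $[\sigma,\tau']$ unless limits are shown.

On this interval, $1/(NX)\leq S/4$ for large $S$. So the drift of $1/X$ is at most $-\frac S4(1-X)/X$, and the drift of $\log X$ is at least $\frac S4(1-X)$. Optional stopping gives
$$E\int\frac{1-X}X\,dt\leq\frac4L,\qquad E\int(1-X)\,dt\leq\frac{4\log S}S.$$
Also $X\leq LX(1-X)$ on this interval, so (\ref{three}) gives $E\int X\,dt\leq2L/S$. Consequently $E(\tau'-\sigma)=O(S^{-1}\log S)$. Moreover,
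\begin{equation}\label{small}
E\int\frac{dt}X\to0,\qquad E\int\frac{dt}{1-X}\to0,\qquad R\,E\int X\,dt\to0.
\end{equation}

By It\^o's formula, $\log X$ has drift $S(1-X)+O(1/X)$ and quadratic variation rate at most $1/(NX)$. On the event $\tau'=\tau$, its total increase is $\log S-\log L+o(1)$. Together with (\ref{small}), this shows that
\begin{equation}\label{clock}
R\int(1-X)\,dt\to\gamma\qquad\mbox{in probability}.
\end{equation}

Let $\xi=Y/X$ and $\zeta=(x-Y)/(1-X)$. These are the haplotype distributions among carriers and non-carriers of the new allele, and $x=X\xi+(1-X)\zeta$. When It\^o's formula is applied to these ratios, the second-order terms cancel, and so do the terms containing $S$. The drifts are
$$\xi:\quad R(1-X)(\zeta-\xi)+O(1/X),\qquad\qquad\zeta:\quad RX(\xi-\zeta)+O(1).$$
Their coordinates have quadratic variation rates at most $1/(NX)$ and $1/(N(1-X))$, respectively.

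Since $\zeta(\sigma)-x(\sigma)\to0$, (\ref{small}) and Doob's inequality show that $\zeta(t)-x(\sigma)\to0$ in probability, uniformly for $t\in[\sigma,\tau']$. By (\ref{small}) and (\ref{clock}), we then have
$$\xi(t)-x(\sigma)=\xi(\sigma)-x(\sigma)-\int_\sigma^tR(1-X(t'))\big(\xi(t')-x(\sigma)\big)\,dt'+{\cal E}(t),$$
where $\sup_{\sigma\leq t\leq\tau'}|{\cal E}(t)|\to0$ in probability. Solving this linear equation gives
$$\xi(\tau')-x(\sigma)=\exp\bigg(-R\int(1-X)\,dt\bigg)\big(\xi(\sigma)-x(\sigma)\big)+O(\sup|{\cal E}|).$$
The exponential tends to $y$ by (\ref{clock}), and $\xi(\sigma)-\delta_{\hat h}\to0$ by Lemma \ref{start}. Finally, $x(\tau)-\xi(\tau)=O(1/L)$. The result follows.
\end{proof}

\begin{proof}[Proof of part 1 of Proposition \ref{sweepprop}]
Let $g\in C^2(\Delta)$. By (\ref{fdrift}) and the last bound in (\ref{three}),
$$E\int_\tau^\infty e^{-\la t}(\la-G)g(x(t))\,dt=Ee^{-\la\tau}g(x(\tau))+O(1/L).$$
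Using the core property again, we obtain for every $f\in C(\Delta)$
$$E\int_\tau^\infty e^{-\la t}f(x(t))\,dt=Ee^{-\la\tau}U_\la f(x(\tau))+o(1).$$
By Lemma \ref{middle} and (\ref{exit}), the right-hand side converges to $\kappa U_{\la+\kappa}JU_\la f(x(0))$. The contribution of the interval $[\sigma,\tau]$ tends to $0$ by Lemma \ref{middle}. The contribution of $[0,\sigma]$ is given by (\ref{occ}). Adding the three pieces completes the proof.
\end{proof}

\begin{proof}[Proof of part 2 of Proposition \ref{sweepprop}]
Here $y=1$, so Lemma \ref{middle} gives $p_i(x(\tau))-\hat h_i\to0$ in probability. By (\ref{exit}) with $\la=0$ and $f=1$,
$$P(\hat h_i=1)\to\kappa U_\kappa p_i(x(0)).$$
It remains to compare $\pi_i$ with $P(\hat h_i=1)$.

Let $b=1+\sum_js_j$, where the sum is over the old loci. The drift of $p_i$ is at most $bp_i(1-p_i)+SX(1-X)$ in absolute value. Define
$$\phi(z)=\frac{1-e^{-2Nbz}}{1-e^{-2Nb}}.$$
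Since $\phi''=-2Nb\phi'$, the drifts of $\phi(p_i)$ and $\phi(1-p_i)$ are both at most $\|\phi'\|_\infty SX(1-X)$. Recall that $p_i$ converges to $0$ or $1$. Integrating from $\tau$ to $\infty$ and using (\ref{three}), we get
$$\pi_i\leq E\phi\big(p_i(x(\tau))\big)+O(1/L),\qquad1-\pi_i\leq E\phi\big(1-p_i(x(\tau))\big)+O(1/L).$$
Because $\phi(0)=0$ and $\phi(1)=1$, these two inequalities imply $\pi_i-P(\hat h_i=1)\to0$.
\end{proof}

\bigskip
\begin{center}
{\bf {\Large References}}
\end{center}

\mn N. H. Barton (1995). Linkage and the limits to natural selection. {\it Genetics} {\bf 140}, 821--841.

\mn N. H. Barton and S. P. Otto (2005). Evolution of recombination due to random drift. {\it Genetics} {\bf 169}, 2353--2370.

\mn J. Bertoin and J.-F. Le Gall (2003). Stochastic flows associated to coalescent processes. {\it Probab. Theory Related Fields} {\bf 126}, 261--288.

\mn C. Cuthbertson, A. Etheridge and F. Yu (2012). Fixation probability for competing selective sweeps. {\it Electron. J. Probab.} {\bf 17}, paper no. 31.

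\mn R. Durrett and J. Schweinsberg (2005). A coalescent model for the effect of advantageous mutations on the genealogy of a population. {\it Stochastic Process. Appl.} {\bf 115}, 1628--1657.

\mn B. Eldon and J. Wakeley (2008). Linkage disequilibrium under skewed offspring distribution among individuals in a population. {\it Genetics} {\bf 178}, 1517--1532.

\mn A. Etheridge, P. Pfaffelhuber and A. Wakolbinger (2006). An approximate sampling formula under genetic hitchhiking. {\it Ann. Appl. Probab.} {\bf 16}, 685--729.

\mn S. N. Ethier and T. G. Kurtz (1986). {\it Markov Processes: Characterization and Convergence.} Wiley, New York.

\mn J. Felsenstein (1974). The evolutionary advantage of recombination. {\it Genetics} {\bf 78}, 737--756.

\mn J. H. Gillespie (2000). Genetic drift in an infinite population: the pseudohitchhiking model. {\it Genetics} {\bf 155}, 909--919.

\mn W. G. Hill and A. Robertson (1966). The effect of linkage on limits to artificial selection. {\it Genet. Res.} {\bf 8}, 269--294.

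\mn S. Karlin (1973). Sex and infinity: a mathematical analysis of the advantages and disadvantages of genetic recombination. In {\it The Mathematical Theory of the Dynamics of Biological Populations} (M. S. Bartlett and R. W. Hiorns, eds.), 155--194. Academic Press, London.

\mn J. Maynard Smith and J. Haigh (1974). The hitch-hiking effect of a favourable gene. {\it Genet. Res.} {\bf 23}, 23--35.

\mn R. A. Neher and O. Hallatschek (2013). Genealogies of rapidly adapting populations. {\it Proc. Natl. Acad. Sci. USA} {\bf 110}, 437--442.

\mn T. Ohta and M. Kimura (1969). Linkage disequilibrium due to random genetic drift. {\it Genet. Res.} {\bf 13}, 47--55.

\mn J. Schweinsberg (2003). Coalescent processes obtained from supercritical Galton--Watson processes. {\it Stochastic Process. Appl.} {\bf 106}, 107--139.

\mn W. Stephan, Y. S. Song and C. H. Langley (2006). The hitchhiking effect on linkage disequilibrium between linked neutral loci. {\it Genetics} {\bf 172}, 2647--2663.

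\end{document}
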